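\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[textwidth=160mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremO}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Tg}{\mathbb{T}\mathfrak{g}}
\newcommand{\CG}{\mathrm{C}_{\bullet}(G)}
\newcommand{\W}{\mathrm{W}}
\newcommand{\uS}{\mathrm{S}}
\newcommand{\uH}{\mathrm{H}}
\newcommand{\us}{\mathsf{s}}
\newcommand{\Wscr}{\mathscr{W}}
\newcommand{\Iscr}{\mathscr{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rep}{\mathbf{Rep}}
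\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\DGRep}{\mathbf{DGRep}}
\newcommand{\DGMod}{\mathbf{DGMod}}
\newcommand{\Hoch}{\mathbf{Hoch}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Singular chains on compact Lie groups and the Weil resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact, simply connected Lie group, and let $\Tg$ be the DG Lie algebra
that encodes its Cartan relations. Arias Abad and Quintero V\'elez proved that
representations of $\Tg$ and sufficiently smooth modules over the singular chains on $G$
form $\mathsf{A}_\infty$-quasi-equivalent DG categories. We give a short proof, in which
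the two categories are joined by a pair of strict DG functors. One is the tensor product
with the Weil algebra and the other is an inclusion. The comparison of morphism complexes
reduces to a single representation, where it is the classical fact that invariant forms
compute the cohomology of $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Arias Abad and Quintero V\'elez
\cite{AQ}, which describes a DG category of modules over the singular chains on a compact
Lie group in terms of the Lie algebra.

Let $G$ be a Lie group and $\g$ its Lie algebra. The smooth singular chains $\CG$ form a
DG algebra, whose infinitesimal counterpart is the DG Lie algebra $\Tg$ of contractions
and Lie derivatives. As in \cite[\S2]{A}, $\Rep(\Tg)$ is the category of representations
of $\Tg$ on finite-dimensional complexes, and $\Mod(\CG)$ is the category of sufficiently
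smooth DG modules on such complexes. Arias Abad related them by an integration functor
$\Iscr$, recalled in \S\ref{sec:int}.

\begin{theoremO}[\cite{A}]
For simply connected $G$, the functor $\Iscr\colon\Rep(\Tg)\to\Mod(\CG)$ is invertible.
In particular, the sufficiently smooth modules are exactly the modules $\Iscr(V)$.
\end{theoremO}

Each side has a DG enhancement with the same objects. The morphisms of $\DGRep(\Tg)$ are
defined using the Weil algebra $\W$ of $\g$, and those of $\DGMod(\CG)$ are Hochschild
cochains. The theorem above does not compare these complexes, and for noncompact groups
their cohomologies can differ. The first assertion below is \cite[Theorem A]{AQ}, and the
second is the sharper form that we prove.

\begin{theoremA}
If $G$ is compact and simply connected, then $\DGRep(\Tg)$ and $\DGMod(\CG)$ are joined by
a zig-zag of $\mathsf{A}_\infty$-quasi-equivalences. More precisely, there are a DG
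category $\E$ and strict DG functors
\[
\DGRep(\Tg)\xrightarrow{\ \Wscr\ }\E\longleftarrow\DGMod(\CG),
\]
both quasi-equivalences, and the induced equivalence of homotopy categories extends
$\Iscr$ up to natural isomorphism.
\end{theoremA}

The starting point is that a morphism $V\to V'$ of $\DGRep(\Tg)$ is already a strictly
$\Tg$-equivariant map $\W\otimes V\to\W\otimes V'$. It is therefore a strict map of
$\CG$-modules, and this defines $\Wscr$. The modules $\W\otimes V$ are
infinite-dimensional, so we let $\E$ be the result of adjoining them to $\DGMod(\CG)$.
This adds nothing up to homotopy, because $\W\otimes V$ is a resolution of $V$.

What remains is to see that $\Wscr$ is quasi fully faithful. Call a locally finite
representation $N$ \emph{K-injective} if $\Hom_{\Tg}(M,N)$ is acyclic for every acyclic
locally finite $M$. The filtration by polynomial degree shows that $\W\otimes V$ has this
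property, so it is enough to prove the following.

\begin{theoremB}
Let $G$ be compact and simply connected, and let $M$ and $N$ be locally finite
representations of $\Tg$, with $N$ K-injective. Then integration gives a quasi-isomorphism
\[
\Hom_{\Tg}(M,N)\longrightarrow\HC^{\bullet}(\CG,\Hom(M,N)).
\]
\end{theoremB}

Any $M$ can be made acyclic by attaching copies of the Chevalley--Eilenberg chain complex
$\Lambda$, so only $M=\Lambda$ has to be considered. That case holds because $\Lambda$ is
quasi-isomorphic to the free module $\CG$.

The proof in \cite{AQ}, which is the only earlier one we know of, passes through two DG
categories of forms on the nerve of $G$. On one side it uses the Van Est map, the
noncommutative Weil algebra and the Chern--Weil description of $\uH^\bullet(BG)$. On the
other it uses iterated integrals, Gugenheim's $\mathsf{A}_\infty$ De Rham theorem and the
totalisation of $\mathsf{A}_\infty$-morphisms. None of these is needed here, and no result
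of \cite{AQ} is used. Our inputs are De Rham's theorem for $G$, \'E.~Cartan's theorem on
invariant forms, and complete reducibility. As in \cite{AQ}, the theorem of \cite{A}
identifies the objects of $\DGMod(\CG)$, although Proposition~\ref{prop:all} shows that
the invertibility of $\Iscr$ can be avoided too. We do not recover the intermediate results
of \cite{AQ} on the Bott--Shulman--Stasheff algebra.

Several ideas come from earlier work. The closest in spirit is that of Huebschmann
\cite{H}, who explains the Weil and Cartan models as computing a relative Ext over $\Tg$
and compares them with equivariant De Rham cohomology. Maszczyk and Weber \cite{MW} use the
passage from $V$ to $\W\otimes V$ in their algebraic treatment of the Koszul duality of
\cite{GKM}. The conjugation in Lemma~\ref{lem:kalkman} is due to Mathai--Quillen and
Kalkman \cite{MQ,Ka}. K-injectivity is Spaltenstein's notion \cite{S}. Reduction to a
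generator by attaching cells is a standard method for DG modules \cite{BL,Ke}, and
Pand\v{z}i\'c \cite{P} constructs resolutions of this kind for equivariant complexes. Our
contribution is to see that, once combined with the integration functor of \cite{A}, these
ideas prove Theorem~A directly.

Section~\ref{sec:prelim} fixes the definitions and recalls the integration functor.
Theorem~B is proved in Section~\ref{sec:comp}. Section~\ref{sec:main} studies the
resolution $\W\otimes V$, deduces Theorem~A, and ends with complements and examples.

\subsection*{Notation and Conventions}
From now on $G$ is compact, connected and simply connected. We work over $\RR$ with cochain
complexes and the Koszul sign rule; in particular, commutators are graded. We put
$(\us X)^k=X^{k+1}$ and $\Hom(X,Y)^r=\prod_k\Hom(X^k,Y^{k+r})$. Products of graded spaces
are formed degreewise. A complex is \emph{acyclic} if all its cohomology vanishes. We fix a
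basis $e_a$ of $\g$, write $[e_b,e_c]=f^a_{bc}e_a$, and sum over repeated indices.

\section{Preliminaries}\label{sec:prelim}

The material in this section is known. We include the proofs, which are short.

\subsection{DG categories and Hochschild complexes}

The homotopy category $\Ho(\mathcal C)$ of a DG category $\mathcal C$ is obtained by taking
$\uH^0$ of the morphism complexes. A DG functor is a \emph{quasi-equivalence} if it is a
quasi-isomorphism on all morphism complexes and is essentially surjective on homotopy
categories. It is then an $\mathsf{A}_\infty$-quasi-equivalence with no higher components.
The following criterion will be used three times.

\begin{lemma}\label{lem:filt}
Let $C$ be a complex with underlying graded space $\prod_{p\ge0}C_p$. If each
$F^p=\prod_{q\ge p}C_q$ is a subcomplex and each $F^p/F^{p+1}$ is acyclic, then $C$ is
acyclic.
\end{lemma}

\begin{proof}
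Given a cocycle $z$, choose successively $y_p\in F^p$ with
$z-d(y_0+\dots+y_p)\in F^{p+1}$. The sum $y=\sum_p y_p$ is finite in each factor, and
$z-dy\in\bigcap_pF^p=0$.
\end{proof}

Let $A$ be a unital DG algebra and let $X,Y$ be left DG modules. Write
$\mathrm BX=\bigoplus_{p\ge0}A\otimes(\us A)^{\otimes p}\otimes X$ for the bar resolution
\cite[Chapter X]{M}. We abbreviate the Hochschild complex $\HC^\bullet(A,\Hom(X,Y))$ to
\begin{equation}\label{eq:HC}
\HC_A(X,Y)=\Hom_A(\mathrm BX,Y)=\prod_{p\ge0}\Hom\big((\us A)^{\otimes p}\otimes X,Y\big).
\end{equation}
If $A$ lives in nonpositive degrees and $X,Y$ are finite-dimensional, the product is finite
in each degree and agrees with the direct sum written in \cite{AQ}. The differential has
two parts. The first is induced by the differentials of $A$, $X$ and $Y$, and preserves $p$.
The second is induced by the product and the actions, and raises $p$ by one.

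With the cup product as composition, these complexes define a DG category $\Hoch(A)$ whose
objects are all DG modules. A cochain concentrated in $p=0$ is killed by the second part of
the differential exactly when it is $A$-linear. Thus $\Hom_A(X,Y)$ is a subcomplex of
$\HC_A(X,Y)$, and on such cochains the cup product is ordinary composition.

\begin{lemma}\label{lem:bar}
Let $Y$ be a DG module.
\begin{enumerate}
\item[(a)] If $X$ is acyclic, so is $\HC_A(X,Y)$.
\item[(b)] If $u\colon X\to X'$ is a quasi-isomorphism of DG modules, then
$u^*\colon\HC_A(X',Y)\to\HC_A(X,Y)$ is a quasi-isomorphism, and $u$ is invertible in
$\Ho(\Hoch(A))$.
\item[(c)] The map $\HC_A(A,Y)\to Y$ that evaluates the component $p=0$ at $1\in A$ is a
quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
An acyclic complex of vector spaces is contractible, so Lemma~\ref{lem:filt} applied to
\eqref{eq:HC} gives (a). The cone of $u^*$ is a shift of $\HC_A(\Cone(u),Y)$, which gives
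the first claim of (b). Since $Y$ is arbitrary, Yoneda's lemma gives the second. The map in
(c) is induced by $A\to\mathrm BA$, $a\mapsto a\otimes1$. This is a homotopy inverse of the
augmentation $\mathrm BA\to A$ as a map of left DG modules, by the usual homotopy that
appends a factor $1$ on the right.
\end{proof}

\subsection{Locally finite representations of $\Tg$}

The DG Lie algebra $\Tg$ consists of two copies of $\g$, with elements $i_x$ of degree $-1$
and $L_x$ of degree $0$. A \emph{representation} is a complex $(M,\delta)$ on which they act
subject to the Cartan relations
\[
[\delta,i_x]=L_x,\quad[\delta,L_x]=0,\quad[i_x,i_y]=0,\quad
[L_x,i_y]=i_{[x,y]},\quad[L_x,L_y]=L_{[x,y]}.
\]
The maps commuting with all $i_x$ and $L_x$ form a subcomplex $\Hom_{\Tg}(M,N)$ of
$\Hom(M,N)$, whose cocycles of degree $0$ are the \emph{homomorphisms}. We write
$\Hom_\g(M,N)$ for the maps commuting with the $L_x$, and $M^\g$ for the common kernel of
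the $L_x$.

A vector is \emph{$\g$-finite} if it lies in a finite-dimensional subspace stable under the
$L_x$, and $M$ is \emph{locally finite} if all its vectors are $\g$-finite. This property is
preserved by shifts, cones, direct sums, tensor products and increasing unions. Since $G$ is
simply connected, the $L_x$ then integrate to an action $\rho$ of $G$, which commutes with
$\delta$ and satisfies
\begin{equation}\label{eq:Ad}
\rho(g)\,i_x\,\rho(g)^{-1}=i_{\Ad_gx}.
\end{equation}

\begin{lemma}\label{lem:inv}
Let $M$ be locally finite. Then $M^\g\hookrightarrow M$ is a quasi-isomorphism. If $M$ is
acyclic, it has a $\g$-equivariant contracting homotopy.
\end{lemma}

\begin{proof}
As $G$ is compact, $M$ is a semisimple $\g$-module. Hence there is a graded $\g$-stable
decomposition $M=H\oplus B\oplus B'$ in which $\delta$ vanishes on $H\oplus B$ and maps $B'$
isomorphically onto $B$. This gives the second claim. The operators $L_x=[\delta,i_x]$ vanish
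on $H\cong\uH^\bullet(M)$, so $M^\g=H\oplus B^\g\oplus(B')^\g$, which gives the first.
\end{proof}

Two examples matter for us. The first is the Chevalley--Eilenberg chain complex
$\Lambda=U(\Tg)\otimes_{U(\g)}\RR$. It has $\Lambda^k\g$ in degree $-k$, with
$i_x=x\wedge{}$ and $L_x=\ad_x$, and it is freely generated by the invariant cocycle $1$.
That is, for every representation $N$ there is an isomorphism of complexes
\begin{equation}\label{eq:free}
\Hom_{\Tg}(\Lambda,N)\cong N^\g,\qquad\varphi\mapsto\varphi(1).
\end{equation}

The second is the Weil algebra $\W=\Lambda^\bullet\g^*\otimes\uS^\bullet\g^*$, with
generators $t^a$ of degree $1$ and $w^a$ of degree $2$ dual to the $e_a$. The $L_x$ act by
the coadjoint action, and the differential and contractions are the derivations with
\[
d_\W t^a=w^a-\tfrac12f^a_{bc}t^bt^c,\qquad d_\W w^a=f^a_{bc}w^bt^c,\qquad
i_{e_b}t^a=\delta^a_b,\qquad i_{e_b}w^a=0.
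\]
The unit $\RR\to\W$ is a quasi-isomorphism, because $\W$ is the free graded commutative
algebra on the $t^a$ and $d_\W t^a$.

\subsection{The integration functor}\label{sec:int}

From now on $A=\CG$, with $k$-simplices in degree $-k$. The product of a $p$-simplex
$\sigma$ and a $q$-simplex $\tau$ is the Eilenberg--Zilber product. It is the image of the
oriented shuffle triangulation of $\Delta_p\times\Delta_q$ under
$(s,t)\mapsto\sigma(s)\tau(t)$.

Let $M$ be locally finite. Following \cite{A}, define $\End(M)$-valued forms $\Phi^k$ on $G$
by their values on left-invariant vector fields, and let a $k$-simplex $\sigma$ act by
integration:
\begin{equation}\label{eq:int}
\Phi^k_g(x_1,\dots,x_k)=\rho(g)\,i_{x_1}\cdots i_{x_k},\qquad
\Iscr(\sigma)=\int_{\Delta_k}\sigma^*\Phi^k.
\end{equation}
By \eqref{eq:Ad}, the form $\Phi^k$ applied to a fixed vector takes values in a
finite-dimensional subspace of $M$, so the integral makes sense.

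\begin{lemma}[cf.\ \cite{A}]\label{lem:int}
Formula \eqref{eq:int} makes $M$ a DG module over $A$. If $N$ is also locally finite, then
$\Hom_{\Tg}(M,N)\subset\Hom_A(M,N)$.
\end{lemma}

\begin{proof}
Expanding the commutator and moving each $L_{x_j}$ to the left gives
\[
[\delta,i_{x_0}\cdots i_{x_k}]
=\sum_j(-1)^jL_{x_j}\,i_{x_0}\cdots\widehat{i_{x_j}}\cdots i_{x_k}
+\sum_{l<j}(-1)^{l+j}i_{[x_l,x_j]}\,
i_{x_0}\cdots\widehat{i_{x_l}}\cdots\widehat{i_{x_j}}\cdots i_{x_k}.
\]
The derivative of $\rho$ along the left-invariant field $x$ is $\rho L_x$. So, after
multiplication by $\rho(g)$, the right side is the usual formula for $d\Phi^k(x_0,\dots,x_k)$.
Thus $d\Phi^k=[\delta,\Phi^{k+1}]$, the commutator being taken on values, and Stokes' theorem
gives $\Iscr(\partial\sigma)=[\delta,\Iscr(\sigma)]$.

For the product, put $x_j=\sigma^{-1}\partial_j\sigma$ and $y_j=\tau^{-1}\partial_j\tau$. The
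partial derivatives of $\sigma(s)\tau(t)$, translated on the left to $\g$, are
$\Ad_{\tau^{-1}}x_j$ and $y_j$. By \eqref{eq:Ad}, the value of $\Phi^{p+q}$ on them is
\[
\rho(\sigma)\,i_{x_1}\cdots i_{x_p}\;\rho(\tau)\,i_{y_1}\cdots i_{y_q}.
\]
Fubini's theorem gives $\Iscr(\sigma\cdot\tau)=\Iscr(\sigma)\Iscr(\tau)$, and the unit acts
as $\rho(e)=\mathrm{id}$. Finally, a map commuting with the $i_x$ and $L_x$ commutes with
$\rho(g)$, and so with every $\Iscr(\sigma)$.
\end{proof}

We regard locally finite representations as $A$-modules in this way, usually omitting $\Iscr$.
By the theorem of \cite{A} quoted in the introduction, $\DGMod(\CG)$ is the full subcategory
of $\Hoch(A)$ on the finite-dimensional representations.

\section{Quasi-isomorphisms of morphism complexes}\label{sec:comp}

In this section we prove Theorem~B. All the topology is contained in the first proposition.

\subsection{The free module}

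\begin{proposition}\label{prop:free}
The map of DG modules $\varepsilon\colon A\to\Lambda$, $c\mapsto c\cdot1$, is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
For $\xi\in(\Lambda^k\g)^*$, let $r(\xi)$ be the right-invariant form on $G$ with value $\xi$
at $e$. On left-invariant vector fields,
\[
\xi\big(\Phi^k_g(x_1,\dots,x_k)\,1\big)=\xi(\Ad_gx_1\wedge\dots\wedge\Ad_gx_k)
=r(\xi)_g(x_1,\dots,x_k).
\]
Hence $\xi(\varepsilon(\sigma))=\int_{\Delta_k}\sigma^*r(\xi)$, so the transpose of
$\varepsilon$ is the composite
\[
\Lambda^*\xrightarrow{\ r\ }\Omega^\bullet(G)\xrightarrow{\ \int\ }\mathrm C^\bullet(G).
\]
Here the two dual spaces carry the transposed differentials, without signs. The composite is
a chain map and $\int$ is an injective chain map, so $r$ is a chain map. It identifies
$\Lambda^*$ with the complex of right-invariant forms. On a compact connected Lie group, the
inclusion of these forms in $\Omega^\bullet(G)$ is a quasi-isomorphism, by \'E.~Cartan's
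averaging theorem \cite{CE}. The map $\int$ is a quasi-isomorphism by De Rham's theorem. So
the transpose of $\varepsilon$ is a quasi-isomorphism, and since $\RR$ is a field, so is
$\varepsilon$.
\end{proof}

\subsection{The comparison theorem}

Recall that a locally finite $N$ is K-injective if $\Hom_{\Tg}(M,N)$ is acyclic whenever $M$
is locally finite and acyclic.

\begin{theoremB}
If $M$ and $N$ are locally finite and $N$ is K-injective, the inclusion
$\Hom_{\Tg}(M,N)\hookrightarrow\HC_A(M,N)$ is a quasi-isomorphism.
\end{theoremB}

\begin{proof}
Fix $N$ and let $T(M)$ be the cone of the inclusion. We must show that $T(M)$ is acyclic. The
contravariant functor $T$ takes shifts to shifts and direct sums to products, and the graded
space underlying $T(M)$ depends only on the operators $i_x,L_x$ of $M$, not on its
differential.

\emph{Step 1: $M$ is acyclic.} Both complexes are then acyclic, one by hypothesis and the
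other by Lemma~\ref{lem:bar}(a).

\emph{Step 2: $M$ is a direct sum of shifts of $\Lambda$.} We may assume $M=\Lambda$. Consider
\[
\Hom_{\Tg}(\Lambda,N)\longrightarrow\HC_A(\Lambda,N)
\xrightarrow{\ \varepsilon^*\ }\HC_A(A,N)\longrightarrow N.
\]
The last two arrows are quasi-isomorphisms by Proposition~\ref{prop:free} and
Lemma~\ref{lem:bar}(b),(c). The composite is $\varphi\mapsto\varphi(1)$, which is a
quasi-isomorphism by \eqref{eq:free} and Lemma~\ref{lem:inv}. So the first arrow is one too.

\emph{Step 3: $M$ is arbitrary.} We construct locally finite representations
$M=M_0\subset M_1\subset\cdots$. By Lemma~\ref{lem:inv}, every class in $\uH^\bullet(M_n)$ has
an invariant representative. By \eqref{eq:free} there is therefore a homomorphism
$P_n\to M_n$, surjective on cohomology, with $P_n$ a direct sum of shifts of $\Lambda$. Let
$M_{n+1}$ be its cone. Each inclusion $M_n\subset M_{n+1}$ is zero on cohomology, so
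$M_\infty=\bigcup_nM_n$ is acyclic.

If differentials are ignored, then $M_\infty=M\oplus\bigoplus_n\us P_n$, compatibly with $i_x$
and $L_x$. So the restriction $T(M_\infty)\to T(M)$ is surjective, and its kernel is
$\prod_nT(\us P_n)$ as a graded space. The subspace $F^p=\prod_{n\ge p}T(\us P_n)$ is the
kernel of restriction to $M_p$, and hence a subcomplex. The quotient $F^p/F^{p+1}$ is the
complex $T(M_{p+1}/M_p)=T(\us P_p)$, which is acyclic by Step~2. By Lemma~\ref{lem:filt} the
kernel is acyclic. Since $T(M_\infty)$ is acyclic by Step~1, so is $T(M)$.
\end{proof}

\section{Quasi-equivalence of DG categories}\label{sec:main}

We now recall the definition of $\DGRep(\Tg)$, show that it provides K-injective resolutions,
and deduce Theorem~A.

\subsection{The DG category $\DGRep(\Tg)$}

Let $M$ be a representation. On the graded space $\W\otimes M$, write $t^a$ and $w^a$ for the
operators of left multiplication, and put
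\[
\iota_a=i_{e_a}\otimes1,\qquad i_a=1\otimes i_{e_a},\qquad L_a=1\otimes L_{e_a},\qquad
\Lcal_a=L_{e_a}\otimes1+1\otimes L_{e_a}.
\]
The tensor product representation has differential $d=d_\W+\delta$, contractions
$\iota_a+i_a$ and Lie derivatives $\Lcal_a$. Let $\Wscr M$ be the same graded $\W$-module with
contractions $\iota_a$, Lie derivatives $\Lcal_a$ and differential
\[
D=d+t^aL_a-w^ai_a .
\]

\begin{lemma}[\cite{MQ,Ka}]\label{lem:kalkman}
$\Wscr M$ is a representation, and $\kappa=\exp(t^ai_a)$ is a $\W$-linear isomorphism from the
tensor product representation $\W\otimes M$ onto $\Wscr M$.
\end{lemma}

\begin{proof}
The operator $\gamma=t^ai_a$ is nilpotent of degree $0$. It commutes with multiplication by
$\W$, with the $\Lcal_a$ and with the $i_a$, and $[\gamma,\iota_a]=-i_a$. Hence
$\kappa(\iota_a+i_a)\kappa^{-1}=\iota_a$. Writing $\beta=f^a_{bc}t^bt^ci_a$, we have
\[
[\gamma,d]=t^aL_a-w^ai_a+\tfrac12\beta,\qquad
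[\gamma,[\gamma,d]]=t^bt^c[L_c,i_b]=-\beta,\qquad[\gamma,\beta]=0.
\]
Therefore $\kappa d\kappa^{-1}=d+[\gamma,d]+\frac12[\gamma,[\gamma,d]]=D$.
\end{proof}

The DG category $\DGRep(\Tg)$ of \cite[\S4.1]{AQ} has the objects of $\Rep(\Tg)$. A morphism
$V\to V'$ is a \emph{basic} element $\varphi$ of $\W\otimes\Hom(V,V')$, meaning one killed by
the contractions of the factor $\W$ and by the total Lie derivatives. Morphisms are composed
as operators $\W\otimes V\to\W\otimes V'$, and the differential is
$\varphi\mapsto D\varphi-(-1)^{|\varphi|}\varphi D$.

Now $\W\otimes\Hom(V,V')$ is the space of all $\W$-linear operators, and being basic means
commuting with the $\iota_a$ and $\Lcal_a$. So the definition can be restated as
\begin{equation}\label{eq:DGRep}
\Hom_{\DGRep(\Tg)}(V,V')=\Hom_{\W,\Tg}(\Wscr V,\Wscr V'),
\end{equation}
where the right side is the subcomplex of $\W$-linear elements of
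$\Hom_{\Tg}(\Wscr V,\Wscr V')$.

\subsection{The Weil resolution}

Let $\eta_M\colon M\to\Wscr M$ be the homomorphism $m\mapsto\kappa(1\otimes m)$.

\begin{proposition}\label{prop:weil}
Let $M$ be locally finite and $V$ finite-dimensional.
\begin{enumerate}
\item[(a)] $\eta_M$ is a quasi-isomorphism.
\item[(b)] $\eta_M^*\colon\Hom_{\W,\Tg}(\Wscr M,\Wscr V)\to\Hom_{\Tg}(M,\Wscr V)$ is an
isomorphism of complexes.
\item[(c)] $\Wscr V$ is K-injective.
\end{enumerate}
\end{proposition}

\begin{proof}
A $\W$-linear map $\varphi$ on $\W\otimes M$ is freely determined by its restriction
$\varphi_0$ to $1\otimes M$. By the Leibniz rule, the commutator of $\varphi$ with a
contraction or a Lie derivative is again $\W$-linear. So equivariance of $\varphi$ can be
tested on $1\otimes M$, for either of the two structures in Lemma~\ref{lem:kalkman}.

That lemma allows us to prove (a) and (b) for the tensor product structure, where $\eta_M$
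becomes $m\mapsto1\otimes m$. Then (a) holds because $\RR\to\W$ is a quasi-isomorphism, and
(b) is the observation just made.

For (c), apply the same observation to $\Wscr M$ and $\Wscr V$. The $\iota_a$ vanish on
$1\otimes M$, and their common kernel in $\Wscr V$ is $\uS^\bullet\g^*\otimes V$. So $\varphi$
is equivariant exactly when $\varphi_0$ is $\g$-equivariant with values in this kernel. Since
$V$ is bounded below, this gives
\begin{equation}\label{eq:cartan}
\Hom_{\W,\Tg}(\Wscr M,\Wscr V)\cong\prod_{p\ge0}\Hom_\g(M,\uS^p\g^*\otimes V).
\end{equation}
The restriction of $[D,\varphi]$ also has values in $\uS^\bullet\g^*\otimes V$, so it can be
computed modulo the ideal generated by the $t^a$. This ideal contains
$d_\W(\uS^\bullet\g^*)$. The differential on the right side of \eqref{eq:cartan} is therefore
\[
\varphi_0\longmapsto[\delta,\varphi_0]-w^a[i_a,\varphi_0].
\]
The first term preserves $p$ and the second raises it by one. If $M$ is acyclic, it is
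$\g$-equivariantly contractible by Lemma~\ref{lem:inv}, so each factor is acyclic for the first
term. By Lemma~\ref{lem:filt} the complex \eqref{eq:cartan} is acyclic, and by (b) so is
$\Hom_{\Tg}(M,\Wscr V)$.
\end{proof}

\subsection{The main theorem}

Let $\E$ be the full subcategory of $\Hoch(A)$ on the modules $V$ and $\Wscr V$, for $V$ in
$\Rep(\Tg)$. It contains $\DGMod(\CG)$ as a full subcategory. By \eqref{eq:DGRep} and
Lemma~\ref{lem:int}, there are inclusions of complexes
\[
\Hom_{\DGRep(\Tg)}(V,V')\subset\Hom_A(\Wscr V,\Wscr V')\subset\HC_A(\Wscr V,\Wscr V').
\]
They respect composition and identities, and so define a DG functor
$\Wscr\colon\DGRep(\Tg)\to\E$.

\begin{theoremA}
The DG functor $\Wscr\colon\DGRep(\Tg)\to\E$ and the inclusion $\DGMod(\CG)\to\E$ are
quasi-equivalences. The induced equivalence of homotopy categories extends $\Iscr$ up to
natural isomorphism.
\end{theoremA}

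\begin{proof}
By Proposition~\ref{prop:weil}(a) and Lemma~\ref{lem:bar}(b), each $\eta_V\colon V\to\Wscr V$
is invertible in $\Ho(\E)$. So both functors are essentially surjective on homotopy
categories, and the inclusion, being full, is a quasi-equivalence.

For $V,V'$ in $\Rep(\Tg)$, consider the commutative square
\[
\xymatrix@C=9ex{
\Hom_{\DGRep(\Tg)}(V,V')\ar[r]^-{\Wscr}\ar[d]_-{\eta_V^*}
 &\HC_A(\Wscr V,\Wscr V')\ar[d]^-{\eta_V^*}\\
\Hom_{\Tg}(V,\Wscr V')\ar[r]&\HC_A(V,\Wscr V').}
\]
The left arrow is an isomorphism by Proposition~\ref{prop:weil}(b). The right arrow is a
quasi-isomorphism by Lemma~\ref{lem:bar}(b). The bottom arrow is a quasi-isomorphism by
Proposition~\ref{prop:weil}(c) and Theorem~B. Hence the top arrow is a quasi-isomorphism, and
$\Wscr$ is a quasi-equivalence.

Finally, a homomorphism $f\colon V\to V'$ defines the closed morphism $1\otimes f$ of
$\DGRep(\Tg)$. It commutes with $\kappa$, so
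$\Wscr(1\otimes f)\circ\eta_V=\eta_{V'}\circ\Iscr(f)$. Thus $\eta$ is the required natural
isomorphism.
\end{proof}

\subsection{Complements and examples}

Nothing below is needed for Theorem~A. We first show that the smoothness conditions on modules
make no difference up to quasi-equivalence.

\begin{proposition}\label{prop:all}
Every DG module $X$ over $A$ with finite-dimensional total cohomology is isomorphic in
$\Ho(\Hoch(A))$ to $\Iscr(V)$ for some $V$ in $\Rep(\Tg)$.
\end{proposition}

\begin{proof}
Bar resolutions are K-projective, so $\Ho(\Hoch(A))$ is the derived category of $A$, with its
usual triangulation \cite{Ke}. As $A$ and $\Tg$ live in nonpositive degrees, the truncations
$\tau_{\le n}$, which keep the degrees below $n$ and the cocycles of degree $n$, give submodules
and subrepresentations. Let $\mathcal S$ be the class of modules satisfying the conclusion. It is
closed under shifts.

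It is also closed under cones. Indeed, take a morphism $V\to V'$ in the derived category, with
$V,V'$ in $\Rep(\Tg)$. By Theorem~B, its composite with $\eta_{V'}$ is represented by a
homomorphism $V\to\Wscr V'$. For large $n$ this lands in $\tau_{\le n}\Wscr V'$, which is
finite-dimensional and whose inclusion in $\Wscr V'$ is a quasi-isomorphism. The cone of
$V\to\tau_{\le n}\Wscr V'$ is a finite-dimensional representation, as required.

The module $\tau_{\le n}X/\tau_{\le n-1}X$ is quasi-isomorphic to $\uH^n(X)$, placed in degree $n$,
on which $A$ acts through $\uH^0(A)=\RR$. This is the integral of a trivial representation, so it
lies in $\mathcal S$. Since $\tau_{\le n}X$ is acyclic for $n\ll0$ and quasi-isomorphic to $X$ for
$n\gg0$, induction on $n$ gives $X\in\mathcal S$.
\end{proof}

We may therefore enlarge $\E$ to contain all modules with finite-dimensional cohomology, and
replace $\DGMod(\CG)$ by any full subcategory of it that contains the $\Iscr(V)$. In this form the
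proof does not use the invertibility of $\Iscr$.

\begin{remark}
The restriction to finite-dimensional objects comes from \cite{A} and can be lifted. For arbitrary
locally finite $V$ and $V'$, take as morphisms the basic elements of
$\prod_n\W^n\otimes\Hom(V,V')$, in keeping with the product in \eqref{eq:HC}. They act on the spaces
$\widehat{\Wscr}V$ of $\g$-finite vectors in $\prod_n\W^n\otimes V$. Parts (b) and (c) of
Proposition~\ref{prop:weil} hold for $\widehat{\Wscr}V$ with the same proof, because an equivariant
map out of a locally finite representation has $\g$-finite values. The map $V\to\widehat{\Wscr}V$ is
a quasi-isomorphism, because $\RR\to\W$ is a $\g$-equivariant homotopy equivalence. The proof of
Theorem~A then gives the same zig-zag between all locally finite representations and their
integrals.
\end{remark}

\begin{example}
For the trivial representation, the complex \eqref{eq:DGRep} is $(\uS^\bullet\g^*)^G$ with zero
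differential. Theorem~A gives an isomorphism of graded algebras
\[
(\uS^\bullet\g^*)^G\cong\HH^\bullet(\CG,\RR).
\]
The right side is the bar construction model for $\uH^\bullet(BG)$. So the Chern--Weil description of
this algebra, which is an input in \cite{AQ}, is here a consequence.
\end{example}

\begin{example}
Compactness was used only in Lemma~\ref{lem:inv} and Proposition~\ref{prop:free}. For the additive
group of real numbers the proposition fails, since $\Lambda$ has cohomology in degree $-1$ while the
group is contractible. So does the isomorphism of the previous example: its left side is a polynomial
algebra on one generator, and its right side is $\RR$.
\end{example}

\end{document}
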